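\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title[Uniqueness of asymptotic profiles for fast diffusion]{Uniqueness of asymptotic profiles for fast diffusion\\ in cylinders, slabs and thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fast diffusion equation, asymptotic profile, Lane-Emden equation, uniqueness, nondegeneracy, total positivity}
\subjclass[2020]{\emph{Primary}: 35J61, 35K67; \emph{Secondary}: 35A02, 35B35}

\begin{abstract}
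Positive asymptotic profiles for the Fast Diffusion Equation are the positive solutions of a Lane-Emden problem. Dancer conjectured that there is only one in a convex domain, and this is open in dimensions $N\ge3$. We prove uniqueness and nondegeneracy (modulo translations) in circular cylinders and in slabs, for every dimension and every subcritical exponent. The same is proved in boxes, and in all bounded products of balls, when the power is at least two. The method rests on the fact that every solution is log-supermodular, which makes the FKG inequality available. As an application, we determine all stable positive profiles in thin annuli: they form a single orbit under the orthogonal group, and the linearized operator degenerates only along this orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$. We consider the Cauchy-Dirichlet problem for the Fast Diffusion Equation (FDE),
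\begin{equation}\label{fde}
\partial_t\left(|u|^{m-2}u\right)=\Delta u\ \text{ in }\Omega\times(0,\infty),\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0\in H^1_0(\Omega),
\end{equation}
in the subcritical range
\begin{equation}\label{hypo}
2<m<2^*:=\frac{2N}{(N-2)_+}.
\end{equation}
Each nonzero solution vanishes at a finite time $t_*(u_0)$. Berryman and Holland \cite{BH} showed that the rescaled solution
\[
v(s)=(t_*-t)^{-1/(m-2)}u(t),\qquad s=\log\frac{t_*}{t_*-t},
\]
accumulates as $s\to\infty$ at nonzero functions, called \emph{asymptotic profiles}. If $u_0\ge0$, these solve
\begin{equation}\label{le}
-\Delta\phi=\lambda_m\phi^{m-1},\quad\phi>0\ \text{ in }\Omega,\qquad\phi\in H^1_0(\Omega),
\end{equation}
where $\lambda_m=(m-1)/(m-2)$. In smooth domains a nonnegative solution has only one profile \cite{FS}, and the sharp rate of convergence is known \cite{BF} when the linearized operator
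\[
L_\phi:=-\Delta-\lambda_m(m-1)\phi^{m-2}
\]
has trivial kernel. The number of negative eigenvalues of $L_\phi$ is the \emph{Morse index} of $\phi$.

Following \cite{AK}, a profile is called \emph{stable} if it is Lyapunov stable in $H^1_0(\Omega)$ for the rescaled flow restricted to the phase set $\mathcal X=\{v_0\colon t_*(v_0)=1\}$. Akagi \cite{A} proved that profiles of least energy are stable even when they are not isolated, and that the radial profile of a thin annulus is unstable. These results say how the flow behaves near a given profile. They leave open how many profiles there are, and which of them are stable.

For convex domains, Dancer \cite{D88} conjectured that \eqref{le} has exactly one solution. This is classical for balls \cite{GNN}. In the plane, it was proved for doubly symmetric domains in \cite{D88,DGP} and for least energy solutions in \cite{Lin}. The planar conjecture has just been settled by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}. All these planar proofs depend on two-dimensional topology. For $N\ge3$ the conjecture is open, and the published results that we know of are perturbative: $m$ is close to $2$ or to $2^*$, or $\Omega$ is close to a ball (see \cite{Lin,DGP,Gro,Zou}).

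Thin annuli lead to the same difficulty, because their limit is the slab $\R^{N-1}\times(0,1)$. Akagi, Ikoma and Maekawa \cite{AIM} recently found the optimal rate of convergence to least energy profiles in thin annuli, under the hypothesis, named (S) there, that $\dim\ker L_\phi=N-1$ for least energy solutions in the slab. This hypothesis was known only for $N=2$ \cite{D89} and for $m$ close to $2^*$ \cite{DY}.

We treat domains of the form
\begin{equation}\label{prod}
\Omega=\Omega_1\times\dots\times\Omega_j,\qquad\Omega_i=\{x_i\in\R^{k_i}\colon|x_i|<R_i\},\qquad0<R_i\le\infty,
\end{equation}
where $k_1+\dots+k_j=N$. Our main result is the following.

\begin{theorem}[Uniqueness and nondegeneracy]\label{T:main}
Assume \eqref{hypo}, \eqref{prod} and one of the following conditions:
\begin{enumerate}
\item[(a)] $j=2$, $k_2=1$, and at least one of $R_1,R_2$ is finite;
\item[(b)] all $R_i$ are finite and $m\ge3$.
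\end{enumerate}
Then \eqref{le} has exactly one solution $\phi$, up to translations along the unbounded factor if there is one. Its Morse index is one. The kernel of $L_\phi$ is spanned by the derivatives of $\phi$ along the unbounded factor; in particular, it is trivial if $\Omega$ is bounded.
\end{theorem}

Condition (a) describes finite circular cylinders, infinite circular cylinders and slabs, with no restriction on $N$, $m$ or the proportions. Condition (b) includes all boxes in $\R^3$ for $3\le m<6$. We stress that nothing is assumed about the energy, Morse index or shape of the solution. In the bounded cases, all nonzero nonnegative solutions of \eqref{fde} therefore share the same profile.

The slab case allows us to classify the stable positive profiles in
\[
A_R:=\{x\in\R^N\colon R<|x|<R+1\}.
\]

\begin{theorem}[Stable profiles in thin annuli]\label{T:ann}
Assume \eqref{hypo}. There is $R_0$ such that, for $R\ge R_0$, the following are equivalent for a positive profile $\phi$ in $\Omega=A_R$:
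\begin{enumerate}
\item[(i)] $\phi$ is stable;
\item[(ii)] $\phi$ has Morse index one;
\item[(iii)] $\phi$ has least energy.
\end{enumerate}
These profiles form a single orbit under $O(N)$. For each of them, $\ker L_\phi$ has dimension $N-1$ and is spanned by rotational derivatives of $\phi$.
\end{theorem}

Theorem \ref{T:main} also verifies (S), so the results of \cite{AIM} become unconditional.

\begin{corollary}[Optimal rate in thin annuli]\label{C:rate}
Assume \eqref{hypo}, let $R$ be large, and let $\phi$ be a stable positive profile in $A_R$. Let $\nu$ be the least positive eigenvalue of $L_\phi e=\nu\phi^{m-2}e$. Every nonnegative rescaled solution converging to $\phi$ satisfies
\[
\|v(s)-\phi\|_{H^1_0(A_R)}\le Ce^{-\nu s/(m-1)},
\]
and for some solution the exponent cannot be improved.
\end{corollary}

The proof replaces planar topology by total positivity. We first show that every solution is log-supermodular in the variables $|x_i|$. The second eigenfunction of $L_\phi$ is then a monotone multiple of the first. The FKG inequality gives a strict sign to a boundary integral which the Poho\v zaev identity would force to vanish, so the second eigenvalue is never zero. To exclude a negative second eigenvalue, we use a dilation argument in case (b) and the semilinear heat flow in case (a).

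Several ingredients are borrowed. Pairing a kernel element with the dilation field goes back to \cite{Kw,Lin,DGP}. The tools from total positivity are due to \cite{FKG,KM,KR}, and the idea that monotone Markov semigroups have monotone second eigenfunctions comes from probability (cf.~\cite{KK}). Section \ref{Ss:flow} uses threshold solutions as in \cite{NST,Gi}. It imitates the way stable equilibria are found in order-preserving systems \cite{DH}, although the order used here is not the pointwise one.

We do not prove Dancer's conjecture for general convex domains. Boxes with $N\ge3$ and $2<m<3$ are not covered either.

Section \ref{S:P} collects preliminary facts and lemmas. Section \ref{S:nd} proves log-supermodularity and the nonvanishing of the second eigenvalue. Theorem \ref{T:main} is proved in Section \ref{S:M}, and annuli are treated in Section \ref{S:ann}.

\bigskip\noindent
{\bf Notation.} We put $p=m-1$ and $\alpha=p-1$, and multiply $\phi$ by a constant so that \eqref{le} becomes $-\Delta\phi=\phi^p$. From now on, a \emph{solution} is a positive $H^1_0$ solution of this equation. Thus $L_\phi=-\Delta-p\phi^\alpha$, and we set
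\[
\Q_\phi(\xi)=\int\left(|\nabla\xi|^2-p\phi^\alpha\xi^2\right),\qquad J(w)=\frac12\int|\nabla w|^2-\frac1{p+1}\int|w|^{p+1}.
\]
The bottom of the spectrum of the Dirichlet Laplacian is $\lambda_1>0$, and $f_-=\max\{-f,0\}$.

A function is \emph{invariant} if it depends only on $r_i=|x_i|$, $1\le i\le j$. We regard it as a function on $I=\prod_i[0,R_i)$, equipped with the coordinatewise order and with the product measure induced by Lebesgue measure. For a bounded invariant potential $q$, we write $\nu_1(q)\le\nu_2(q)$ for the first two min-max values of $-\Delta-q$ on invariant functions in $H^1_0$. For a solution $\phi$, we abbreviate $\nu_2[\phi]=\nu_2(p\phi^\alpha)$.

\section{Preliminaries and Lemmas}\label{S:P}

In Sections \ref{S:P}--\ref{S:M}, $\Omega$ satisfies the hypotheses of Theorem \ref{T:main}.

\subsection{Preliminaries}

Since $\Omega$ is convex, solutions and eigenfunctions belong to $H^2(\Omega)$ (see \cite{Gr}). They are bounded, continuous on $\overline\Omega$, and $C^1$ up to the smooth part of $\partial\Omega$. Solutions decay exponentially along an unbounded factor, because $\lambda_1>0$.

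After a translation, every solution is invariant and satisfies
\begin{equation}\label{mono}
\partial_{r_i}\phi<0\quad\text{for }0<r_i<R_i.
\end{equation}
This is the method of moving planes \cite{GNN,BN}. Corners and unbounded factors cause no trouble. Indeed, if $\xi$ is the positive part of the difference between $\phi$ and its reflection on a cap, then
\[
\|\nabla\xi\|_2^2\le C\|\phi\|^\alpha_{L^{p+1}(\{\xi>0\})}\|\nabla\xi\|_2^2,
\]
so $\xi=0$ as soon as the norm of $\phi$ on the right is small. We always translate solutions so that they are invariant.

We shall use the Liouville theorem of \cite{GS1,GS2}: for subcritical $p$, the equation $-\Delta w=w^p$ has no bounded positive solution in $\R^N$, nor in a half-space with zero boundary values.

\begin{lemma}[Basic properties]\label{L:basic}
Let $p_0$ be subcritical and $1<p\le p_0$.
\begin{enumerate}
\item[(i)] Every solution satisfies $\lambda_1\le\phi(0)^\alpha\le C$, where $C$ depends only on $N$, $p_0$ and a lower bound for $\min_iR_i$.
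\item[(ii)] If two solutions satisfy $\phi\le\tilde\phi$, then $\phi=\tilde\phi$.
\item[(iii)] A solution exists.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (i) follows by testing with $\phi$. If $M^\alpha\to\infty$ along a sequence, where $M=\phi(0)$, then $M^{-1}\phi(M^{-\alpha/2}x)$ subconverges to a bounded positive solution of $-\Delta w=w^{\bar p}$ in $\R^N$, with $1\le\bar p\le p_0$. This is impossible; for $\bar p=1$, compare with the first eigenfunction of a large ball.

Part (ii) follows from $\int\phi\tilde\phi(\tilde\phi^\alpha-\phi^\alpha)=0$. For (iii), minimize the Sobolev quotient if $\Omega$ is bounded. Otherwise, truncate the unbounded factor. The least energy solutions of the truncated domains are bounded in $H^1_0$, and by (i) they subconverge to a nonzero limit.
\end{proof}

Let $\omega$ be a unit vector in one of the factors, and let $\Omega^\omega=\{x\in\Omega\colon x\cdot\omega>0\}$. By \eqref{mono}, $-\partial_\omega\phi$ is a positive solution of $L_\phi h=0$ in $\Omega^\omega$. Picone's identity gives
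\begin{equation}\label{half}
\int|\nabla\xi|^2\ge p\int\phi^\alpha\xi^2\quad\text{for }\xi\in H^1_0(\Omega^\omega),
\end{equation}
with equality only for multiples of $\partial_\omega\phi$. In the same way,
\begin{equation}\label{whole}
\int|\nabla\xi|^2\ge\int\phi^\alpha\xi^2\quad\text{for }\xi\in H^1_0(\Omega),
\end{equation}
with equality only for multiples of $\phi$.

\begin{lemma}[Reduction to invariant functions]\label{L:red}
If $\nu_2[\phi]>0$, then the Morse index of $\phi$ and the kernel of $L_\phi$ are as in Theorem \ref{T:main}.
\end{lemma}

\begin{proof}
Let $\psi$ be an eigenfunction with a nonpositive eigenvalue, orthogonal to the derivatives of $\phi$ along the unbounded factor. By \eqref{half}, its odd part under the reflection in $\omega^\perp$ is a multiple of $\partial_\omega\phi$. This multiple is zero: by orthogonality if the factor of $\omega$ is unbounded, and otherwise because Hopf's lemma gives $\partial_\omega\phi\notin H^1_0(\Omega)$. Hence $\psi$ is invariant, and so it is the first eigenfunction. The first eigenvalue is negative, since $\Q_\phi(\phi)<0$.
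\end{proof}

A function $f$ on a box is \emph{supermodular} if
\[
f(x\wedge y)+f(x\vee y)\ge f(x)+f(y).
\]
It suffices to check this for points that differ in two coordinates. A positive function is \emph{log-supermodular} if its logarithm is supermodular. A convex nondecreasing function of a monotone supermodular function is supermodular.

We need the following facts, valid for product measures on boxes (see \cite{FKG} and \cite[Sections 3 and 4]{KR}).
\begin{enumerate}
\item[(T1)] Products and marginals of log-supermodular functions are log-supermodular.
\item[(T2)] If $\pi$ is a log-supermodular probability density and $F,G$ are nondecreasing, then $\operatorname{Cov}_\pi(F,G)\ge0$. This is the FKG inequality.
\item[(T3)] If $K(x,y)$ is log-supermodular and $F(y)$ is nondecreasing, then $\int K(x,y)F(y)\,\d y\big/\int K(x,y)\,\d y$ is nondecreasing in $x$.
\end{enumerate}
The radial Dirichlet heat kernel of $\Omega_i$ is the transition density of a one-dimensional diffusion, so it is log-supermodular by the theorem of Karlin and McGregor \cite{KM}. Consequently, the kernel of $e^{t\Delta}$ on invariant functions is log-supermodular on $I\times I$. The heat flow on each factor also preserves nonnegative, radially nonincreasing functions.

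\subsection{Lemmas}

Let $\T$ be the set of bounded, continuous, positive invariant functions in $L^2(\Omega)$ that are nonincreasing and log-supermodular. We call a bounded continuous invariant potential \emph{admissible} if it is nonincreasing, supermodular and tends to zero at infinity. If $v\in\T$, then $v^\alpha$ is admissible.

\begin{lemma}[Linear evolution]\label{L:evol}
Let $q(t)$ be admissible potentials, continuous in $t$ with respect to the supremum norm. Let $P_t$ be the solution operator of $\partial_t=\Delta+q(t)$ with Dirichlet conditions. If $v\in\T$, $F$ is nondecreasing and $Fv\in L^2$, then $P_tv\in\T$ and $P_t(Fv)/P_tv$ is nondecreasing.
\end{lemma}

\begin{proof}
Both assertions hold for $e^{\delta\Delta}$ in place of $P_t$, by (T1) and (T3). They also hold for multiplication by $e^{\delta q(t)}$, which does not change the quotient. They are preserved under composition, and they pass to the limit in the Trotter product formula.
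\end{proof}

\begin{lemma}[Monotone second eigenfunction]\label{L:eig}
Let $q$ be admissible and $\nu_1(q)\le0$. Then the positive first eigenfunction $e_1$ of $-\Delta-q$ belongs to $\T$. If $\nu_2(q)\le0$, then $\nu_2(q)$ has an eigenfunction $\psi=Fe_1$ with $F$ nondecreasing and nonconstant.
\end{lemma}

\begin{proof}
The essential spectrum lies in $[\lambda_1,\infty)$, so the values concerned are isolated eigenvalues. Let $P_t=e^{t(\Delta+q)}$ and take any $v\in\T$. Then $e^{t\nu_1}P_tv$ converges to a positive multiple of $e_1$. Hence $e_1\in\T$ by Lemma \ref{L:evol}.

The functions $\mathbf 1_Be_1$, where $B=\prod_i[0,b_i]$, span a dense subspace of the invariant part of $L^2$. Choose $B$ such that $f=-\mathbf 1_Be_1$ has a nonzero projection $\psi$ onto the eigenspace of $\nu_2$, and let $ce_1$ be the projection of $f$ onto $e_1$. By Lemma \ref{L:evol}, the functions
\[
e^{t(\nu_2-\nu_1)}\left(\frac{P_tf}{P_te_1}-c\right)
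\]
are nondecreasing. They converge to $F=\psi/e_1$ in $L^2(e_1^2\,\d x)$. Finally, $F$ is nonconstant because $0\ne\psi\perp e_1$.
\end{proof}

\begin{lemma}[Strict correlation]\label{L:cor}
Let $\pi$ be a continuous, positive, log-supermodular probability density on $I$. Let $F$ be continuous, nondecreasing and nonconstant. Let $G$ be continuous and strictly increasing in each variable, and assume $F,G,FG\in L^1(\pi)$. Then $\operatorname{Cov}_\pi(F,G)>0$.

If in addition $G<0$ and $\int FG\pi=0$, then there is $c>0$ such that, for each $i$,
\begin{equation}\label{slice}
\int_{\{r_i=s\}}F\pi\ge c\int_{\{r_i=s\}}\pi\quad\text{for a.e.\ $s$ sufficiently close to }R_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_i(s)$ and $G_i(s)$ be the conditional means of $F$ and $G$ given $r_i=s$. By (T3), for $s<s'$,
\[
F_i(s')-F_i(s)\ge\mathbb E_\pi\left[F(s',\cdot)-F(s,\cdot)\mid r_i=s\right]\ge0,
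\]
and likewise for $G$. Thus $G_i$ is strictly increasing, and $F_i$ is nondecreasing. Moreover, $F_i$ is nonconstant whenever $F$ depends on $r_i$. For such an $i$, applying (T2) to the conditional densities gives
\[
\operatorname{Cov}_\pi(F,G)\ge\operatorname{Cov}_\pi(F_i,G_i)>0.
\]
Under the additional hypotheses, this inequality says that $\int F\pi>0$. Each $F_i$ is nondecreasing and has mean $\int F\pi$, so \eqref{slice} holds with $c=\frac12\int F\pi$.
\end{proof}

\section{Log-supermodularity and the second eigenvalue}\label{S:nd}

The next proposition is the starting point of the proof. Its two parts are obtained by doubling variables, with \eqref{half} playing the role of a maximum principle.

\begin{proposition}[Log-supermodularity]\label{P:tp}
Every solution $\phi$ belongs to $\T$. In case {\rm(b)}, $\phi$ is also supermodular.
\end{proposition}

\begin{proof}
\emph{Case {\rm(a)}.} Write points of $\Omega$ as $(x,y)\in\Omega_1\times\Omega_2$. On
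\[
\cO=\{(x,y,x',y')\in\Omega\times\Omega\colon|x|<|x'|,\ |y|<y'\},
\]
put
\[
\phi_{00}=\phi(x,y),\quad\phi_{01}=\phi(x,y'),\quad\phi_{10}=\phi(x',y),\quad\phi_{11}=\phi(x',y'),
\]
and $D=\phi_{00}\phi_{11}-\phi_{01}\phi_{10}$. We have to show that $D\ge0$. The function $D$ is continuous, lies in $H^1(\cO)$ and vanishes on $\partial\cO$. With the Laplacian taken in all $2N$ variables,
\[
-\Delta D=(\phi_{01}^\alpha+\phi_{10}^\alpha)D+S\phi_{00}\phi_{11},\qquad S:=\phi_{00}^\alpha+\phi_{11}^\alpha-\phi_{01}^\alpha-\phi_{10}^\alpha.
\]
Let $c=\phi_{01}\phi_{10}/\phi_{00}$, so that $D=\phi_{00}(\phi_{11}-c)$. By \eqref{mono}, $c\le\phi_{01}$ and
\[
\phi_{00}^\alpha+c^\alpha-\phi_{01}^\alpha-\phi_{10}^\alpha=\phi_{00}^{-\alpha}(\phi_{00}^\alpha-\phi_{01}^\alpha)(\phi_{00}^\alpha-\phi_{10}^\alpha)\ge0.
\]
Hence $S\ge\phi_{11}^\alpha-c^\alpha$.

For $0<\theta<1$ we have $\theta(1-\theta^\alpha)\le\alpha\theta\log(1/\theta)\le\alpha(1-\theta)$. Taking $\theta=\phi_{11}/c$, we find on $\{D<0\}$ that
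\[
S\phi_{00}\phi_{11}\ge-\alpha c^\alpha\phi_{00}(c-\phi_{11})=\alpha c^\alpha D\ge\alpha\phi_{01}^\alpha D.
\]
Testing with $D_-$ therefore gives
\begin{equation}\label{Dminus}
\int_\cO|\nabla D_-|^2\le\int_\cO\left(p\phi_{01}^\alpha+\phi_{10}^\alpha\right)D_-^2.
\end{equation}

Extend $D_-$ by zero outside $\cO$. As a function of $(x,y')$ it is supported in $\{y'\ge0\}$, so \eqref{half} yields
\[
\int|\nabla_{x,y'}D_-|^2\ge p\int\phi_{01}^\alpha D_-^2.
\]
In the remaining variables, \eqref{whole} yields
\[
\int|\nabla_{x',y}D_-|^2\ge\int\phi_{10}^\alpha D_-^2.
\]
By \eqref{Dminus}, both are equalities. Thus $D_-$ is a multiple of $\phi(x',y)$ for almost every $(x,y')$. Since it vanishes for $|x'|<|x|$, we conclude that $D_-=0$.

\emph{Case {\rm(b)}.} Write points as $(\xi,\eta,\zeta)$, where $\xi$ and $\eta$ are Cartesian coordinates belonging to two different factors. Let
\[
\cO=\{(\xi,\xi',\eta,\eta',\zeta)\colon|\xi|<\xi',\ |\eta|<\eta',\ (\xi',\eta',\zeta)\in\Omega\}.
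\]
Define $\phi_{00}=\phi(\xi,\eta,\zeta)$, $\phi_{01}=\phi(\xi,\eta',\zeta)$, and so on, and put $M=\phi_{00}+\phi_{11}-\phi_{01}-\phi_{10}$.

We have $M\ge0$ on $\partial\cO$. Indeed, $M=0$ if $|\xi|=\xi'$ or $|\eta|=\eta'$. If $(\xi',\eta',\zeta)\in\partial\Omega$, then $\phi_{11}=0$, and one of $\phi_{01},\phi_{10}$ vanishes too, because $\Omega$ is a product. The other is at most $\phi_{00}$.

Put $c=\phi_{01}+\phi_{10}-\phi_{00}\le\phi_{01}$. On $\{M<0\}$ we have $0<\phi_{11}<c$, and convexity of the $p$-th power gives
\[
-\Delta M=\phi_{00}^p+\phi_{11}^p-\phi_{01}^p-\phi_{10}^p\ge\phi_{11}^p-c^p\ge p\phi_{01}^\alpha M.
\]
Test with $M_-$ and apply \eqref{half} in the variables $(\xi,\eta',\zeta)$. This gives $\partial_{\xi'}M_-=0$ for the zero extension of $M_-$, whence $M_-=0$. So $\phi$ is supermodular on $I$.

Since $\alpha\ge1$, the potential $\phi^\alpha$ is admissible. As $\phi$ is the first eigenfunction of $-\Delta-\phi^\alpha$, Lemma \ref{L:eig} shows that $\phi\in\T$.
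\end{proof}

\begin{proposition}[The second eigenvalue does not vanish]\label{P:nd}
Every solution satisfies $\nu_2[\phi]\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\nu_2[\phi]=0$. By Proposition \ref{P:tp}, $p\phi^\alpha$ is admissible, so Lemma \ref{L:eig} gives $\psi=Fe_1\in\ker L_\phi$. From $L_\phi\phi=-\alpha\phi^p$ we get
\begin{equation}\label{orth}
\int\phi^p\psi=0.
\end{equation}

Integrate the divergence of
\[
(x\cdot\nabla\psi)\nabla\phi+(x\cdot\nabla\phi)\nabla\psi-(\nabla\phi\cdot\nabla\psi)x
\]
over $\Omega$. This is justified by $H^2$ regularity and, if $\Omega$ is unbounded, by a cut-off and the decay of $\phi$. With $n$ the outer normal, we obtain
\begin{equation}\label{poh}
\int_{\partial\Omega}(x\cdot n)\,\partial_n\phi\,\partial_n\psi=-\int x\cdot\nabla(\phi^p\psi)-(N-2)\int\nabla\phi\cdot\nabla\psi=2\int\phi^p\psi=0.
\end{equation}

On the other hand, \eqref{orth} allows us to apply Lemma \ref{L:cor} with $\pi$ proportional to $\phi e_1$ and $G=-\phi^\alpha$. For each bounded factor, it gives
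\[
\int_{\{r_i=s\}}\phi\psi\ge c\int_{\{r_i=s\}}\phi e_1\quad\text{for $s$ near $R_i$}.
\]
Divide by $(R_i-s)^2$ and let $s\nearrow R_i$. For a function in $H^2\cap H^1_0$, the normal difference quotients converge in $L^2$ of the face. Therefore
\[
\int_{\{r_i=R_i\}}\partial_n\phi\,\partial_n\psi\ge c\int_{\{r_i=R_i\}}\partial_n\phi\,\partial_ne_1>0
\]
by Hopf's lemma. Since $x\cdot n=R_i$ on this face, we have contradicted \eqref{poh}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:M}

By Lemmas \ref{L:basic} and \ref{L:red}, it remains to show that every solution has $\nu_2[\phi]>0$, and that there is at most one such solution.

We record one consequence of the inequality $\nu_2[\phi]>0$. The space $\{\xi\colon\int\phi^p\xi=0\}$ is $\Q_\phi$-orthogonal to $\phi$, and $\Q_\phi(\phi)<0$. Hence $\Q_\phi$ is positive on the invariant part of this space. It is coercive there, being a compact perturbation of the Dirichlet integral. Thus
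\begin{equation}\label{locmin}
\|\nabla w\|_2^2\ge\|\nabla\phi\|_2^2+c\|\nabla(w-\phi)\|_2^2
\end{equation}
for all invariant $w$ near $\phi$ in $H^1_0(\Omega)$ with $\|w_+\|_{p+1}=\|\phi\|_{p+1}$.

\subsection{Case (b)}

We compare a solution $\phi$ with its dilates. For $t\ge1$, define on $t^{-1}\Omega$
\[
A=\phi,\qquad B=t^{2/\alpha}\phi(t\,\cdot),\qquad q_t=p\int_0^1\left(\theta A+(1-\theta)B\right)^\alpha\d\theta.
\]
Both $A$ and $B$ solve $-\Delta w=w^p$, so $(-\Delta-q_t)(A-B)=0$. By Proposition \ref{P:tp} and $\alpha\ge1$, the potential $q_t$ is admissible on $t^{-1}\Omega$.

The eigenvalue $\nu_2(q_t)$ is continuous in $t$ and equals $\nu_2[\phi]$ at $t=1$. It is positive for large $t$, because $t^{-2}q_t(\cdot/t)\to\phi^\alpha$ uniformly on $\Omega$ and $\nu_2(\phi^\alpha)>\nu_1(\phi^\alpha)=0$.

Suppose that $\nu_2(q_t)=0$ for some $t>1$, and let $\psi=Fe_1$ be given by Lemma \ref{L:eig}. Since $B$ vanishes on $\partial(t^{-1}\Omega)$, Green's formula for $A-B$ and for $B$ gives
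\begin{equation}\label{green}
\int_{\partial(t^{-1}\Omega)}A\,\partial_n\psi=0,\qquad\int\psi\,(q_t-B^\alpha)B=0.
\end{equation}
Now $(q_t-B^\alpha)B=-AG$, where
\[
G=-\alpha B\int_0^1\left(\theta A+(1-\theta)B\right)^{\alpha-1}\d\theta
\]
is negative and strictly increasing. Apply Lemma \ref{L:cor} with $\pi$ proportional to $Ae_1$. Dividing \eqref{slice} by the distance to the face and passing to the limit, we obtain
\[
-\int A\,\partial_n\psi\ge-c\int A\,\partial_ne_1>0
\]
on every face. This contradicts \eqref{green}. Hence $\nu_2[\phi]\ge0$, and Proposition \ref{P:nd} gives $\nu_2[\phi]>0$.

For uniqueness, consider $\|\nabla w\|_2^2$ on the connected $C^2$ manifold of invariant $w\in H^1_0(\Omega)$ with $\|w_+\|_{p+1}=1$. The Palais-Smale condition holds, and the critical points are the normalized solutions. By \eqref{locmin}, each of them is a nondegenerate local minimum. Their basins of attraction under the gradient flow are therefore open, disjoint, and cover the manifold. So there is only one. This proves the theorem in case (b).

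\subsection{Case (a): solutions with a positive second eigenvalue}

For $p<2$ the potentials $q_t$ need not be admissible, and we argue differently.

\begin{lemma}\label{L:bdd}
Assume {\rm(a)} and let $\Omega$ be bounded. There is at most one solution with $\nu_2[\phi]>0$.
\end{lemma}

\begin{proof}
Let $p$ vary in a compact interval of subcritical exponents greater than $1$. Consider the set of pairs $(p,\phi)$ with $\nu_2[\phi]>0$. By Lemma \ref{L:basic}(i) and Proposition \ref{P:nd}, it is compact in $\R\times C(\overline\Omega)$. By the implicit function theorem, it is a finite covering of the interval. So the number of such solutions does not depend on $p$.

Now let $p\searrow1$. By Lemma \ref{L:basic}(i), the functions $\phi/\phi(0)$ subconverge to a nonnegative eigenfunction of $-\Delta$. Hence $\phi(0)^\alpha\to\lambda_1$, uniformly over all solutions. The difference of two solutions satisfies $-\Delta w=qw$, where $q$ is less than the second Dirichlet eigenvalue once $p$ is close to $1$. Thus $w$ is zero or a first eigenfunction of $-\Delta-q$. In either case the two solutions are ordered, and they coincide by Lemma \ref{L:basic}(ii).
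\end{proof}

\subsection{Case (a): a negative second eigenvalue}\label{Ss:flow}

The following proposition holds for both bounded and unbounded $\Omega$.

\begin{proposition}[Two neighbouring solutions]\label{P:flow}
Assume {\rm(a)}, and let $\phi$ be a solution with $\nu_2[\phi]<0$. Then there are solutions $\phi_\pm$ such that
\[
J(\phi_\pm)<J(\phi),\qquad\phi_+(0)<\phi(0)<\phi_-(0).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the flow.} Let $Y$ be the space of invariant functions in $C_0(\Omega)\cap L^2(\Omega)$. For $v\in Y$, let $U(t;v)$ be the solution of
\[
\partial_tU=\Delta U+|U|^\alpha U,\qquad U|_{\partial\Omega}=0,\qquad U|_{t=0}=v.
\]
As long as it exists, $U(t;v)$ is a $C^1$ function of $v$ with values in $Y$, and also with values in $H^1_0(\Omega)$ if $t>0$. The energy satisfies $\frac{\d}{\d t}J(U)=-\|\partial_tU\|_2^2$.

The flow preserves $\T$. To see this, put $U^0=e^{t\Delta}v$, and let $U^{l+1}$ solve the linear equation with potential $(U^l)^\alpha$ and datum $v$. Then $U^l(t)\in\T$ by Lemma \ref{L:evol}, and $U^l\nearrow U$.

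Let $\D$ be the set of nonnegative data whose solutions are global and tend to zero uniformly. There is $\delta>0$ such that $v\in\D$ whenever $0\le v<\delta$. This follows by comparison with $Ce^{-\kappa t}\chi$, where $\chi$ is the first eigenfunction of a ball of radius $2R_i<\infty$ in the $i$-th factor. Consequently $\D$ is relatively open. By comparison, $0\le v\le\tilde v\in\D$ implies $v\in\D$.

For $0<\theta<1$, we have $\theta\phi\in\D$. Indeed, $\theta\phi$ is a supersolution, so its trajectory decreases to a stationary state below $\theta\phi$. This state is zero by Lemma \ref{L:basic}(ii).

\emph{Step 2: a curve of threshold solutions.} Let $g=\log(\phi(0)/\phi)\ge0$, and for $|a|,|s|<1/4$ put
\[
v_{a,s}=\phi\,\exp\big(a(g+1)+s(g-1)\big).
\]
This is a constant multiple of $\phi^{1-a-s}$. So it belongs to $\T\cap Y$, and it is a $C^1$ function of $(a,s)$ with values in $Y$.

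Since $|g-1|\le g+1$, we have $v_{a',s'}\le v_{a,s}$ whenever $a-a'\ge|s-s'|$. Also $v_{a,0}\in\D$ exactly when $a<0$. Hence
\[
a(s):=\sup\{a\colon v_{a,s}\in\D\}
\]
is $1$-Lipschitz and $a(0)=0$. Let $U_s(t)=U(t;v_{a(s),s})$. Since $\D$ is open, $v_{a(s),s}\notin\D$.

We claim that the solutions $U$ with data $v_{a,s}$, $a<a(s)$, are uniformly bounded; the argument follows \cite{Gi}. There is $t_0>0$ such that they are uniformly bounded on $[0,2t_0]$ and $J(U(t_0))\le C$. Their energy is nonnegative once they are uniformly small, so
\[
\int_{t_0}^\infty\|\partial_tU\|_2^2\,\d t\le C.
\]
Suppose that their maxima $M_l$, attained at points $(0,t_l)$, tend to infinity. Set
\[
V_l(x,t)=M_l^{-1}U\left(M_l^{-\alpha/2}x,\ t_l+M_l^{-\alpha}t\right),\qquad t>-M_l^\alpha t_0.
\]
Then $0\le V_l\le1=V_l(0,0)$ and
\[
\iint|\partial_tV_l|^2\le CM_l^{(N-2)\alpha/2-2}\to0.
\]
A subsequence converges to a bounded positive solution of $-\Delta V=V^p$ in $\R^N$, which is impossible. The claim follows.

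Letting $a\nearrow a(s)$, we see that $U_s$ is global and bounded, with $J(U_s(t))\ge0$. Its maximum, attained at $x=0$, is at least $\delta$ for all $t$.

\emph{Step 3: the threshold solutions are ordered.} Fix $t>0$. The map $Z(a,s)=U(t;v_{a,s})$ is $C^1$ near the graph of $a(\cdot)$. Let $P_t$ be the solution operator for the admissible potentials $pU^\alpha$. For $\beta\ge-1$,
\[
\tau_\beta:=\beta\,\partial_aZ+\partial_sZ=P_t\Big(\big[(1+\beta)g+\beta-1\big]v_{a,s}\Big).
\]
By Lemma \ref{L:evol}, $\tau_\beta/P_tv_{a,s}$ is nondecreasing, while $P_tv_{a,s}$ is positive and nonincreasing. Therefore
\begin{equation}\label{cone}
\tau_\beta(0)\ge0\ \Rightarrow\ \tau_\beta\ge0\text{ in }\Omega,\qquad\tau_\beta(0)\le0\ \Rightarrow\ \tau_\beta\ge\tau_\beta(0)\text{ in }\Omega.
\end{equation}

Let $a(\cdot)$ be differentiable at $s$, and take $\beta=a'(s)$. We claim that $\tau_\beta(0)\le0$ at the point $(a(s),s)$. Suppose not. Then $\beta>-1$, since $\tau_{-1}=-2P_tv_{a,s}<0$. Choose $\beta'\in(-1,\beta)$ such that $\tau_{\beta'}(0)>0$ in a neighbourhood of $(a(s),s)$. By \eqref{cone},
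\[
Z(a(s)+\beta'h,\,s+h)\ge Z(a(s),s)\quad\text{for small }h>0.
\]
But $a(s)+\beta'h<a(s+h)$ for small $h$, so the left-hand side lies in $\D$. Then $U_s(t)\in\D$, a contradiction.

Integrating the second implication of \eqref{cone} along the curve, and using $U_0\equiv\phi$, we obtain for all $x\in\Omega$ and $t>0$
\begin{equation}\label{order}
\begin{aligned}
U_s(x,t)-\phi(x)&\ge U_s(0,t)-\phi(0),&U_s(0,t)&\le\phi(0)&&\text{if }s>0,\\
U_s(x,t)-\phi(x)&\le U_s(0,t)-\phi(0),&U_s(0,t)&\ge\phi(0)&&\text{if }s<0.
\end{aligned}
\end{equation}

\emph{Step 4: the energy drops.} Let $e_1$ and $\psi=Fe_1$ be given by Lemma \ref{L:eig} for $L_\phi$, and let $\Pi$ be the $L^2$ projection onto their span. With $\pi$ proportional to $\phi e_1$, Lemma \ref{L:cor} gives
\[
\int\phi e_1\int g\phi\psi-\int g\phi e_1\int\phi\psi=\left(\int\phi e_1\right)^2\operatorname{Cov}_\pi(F,g)>0.
\]
So $\Pi$ is injective on $E=\operatorname{span}\{\phi,g\phi\}$. Write $\nu_2=\nu_2[\phi]<0$. By the spectral theorem,
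\[
\Q_\phi(e^{-TL_\phi}f)\le\nu_2e^{-2T\nu_2}\|\Pi f\|_2^2+T^{-1}\|f\|_2^2\quad\text{for }f\in E.
\]
Fix $T$ so large that this is negative for all $f\in E\setminus\{0\}$.

At $(a,s)=(0,0)$, the derivative of $U(T;v_{a,s})$ is an isomorphism onto $e^{-TL_\phi}E$. Since $J'(\phi)=0$ and $J''(\phi)=\Q_\phi$, Taylor's formula yields
\begin{equation}\label{drop}
J(U_s(T))<J(\phi)\quad\text{for small }s\ne0.
\end{equation}

\emph{Step 5: passage to the limit.} Fix such an $s$, and choose $t_l\to\infty$ with $\|\partial_tU_s(t_l)\|_2\to0$. At these times,
\[
\left(\frac12-\frac1{p+1}\right)\|\nabla U_s\|_2^2=J(U_s)+\frac1{p+1}\int U_s\,\partial_tU_s.
\]
Thus $U_s(t_l)$ is bounded in $H^1_0(\Omega)$. A subsequence converges, weakly and locally uniformly, to some $w$ with $w(0)\ge\delta$, and $w$ is a solution. By weak lower semicontinuity and \eqref{drop},
\[
J(w)=\left(\frac12-\frac1{p+1}\right)\|\nabla w\|_2^2<J(\phi).
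\]
The inequalities \eqref{order} hold with $w$ in place of $U_s(t)$. If $w(0)=\phi(0)$, they show that $w$ and $\phi$ are ordered. Then $w=\phi$ by Lemma \ref{L:basic}(ii), which is impossible. So $s>0$ gives $\phi_+$, and $s<0$ gives $\phi_-$.
\end{proof}

\subsection{Case (a): conclusion}

We first show that
\begin{equation}\label{key}
\begin{gathered}
\text{if at most one solution has $\nu_2[\phi]>0$,}\\
\text{then every solution has $\nu_2[\phi]>0$.}
\end{gathered}
\end{equation}
Otherwise, by Proposition \ref{P:nd}, some solution has $\nu_2[\phi]<0$. Let $\mathcal K$ be the set of solutions $w$ with $J(w)\le J(\phi)$. It is bounded in $H^1_0(\Omega)$. By Lemma \ref{L:basic}(i), it is compact under weak and locally uniform convergence. So $w(0)$ attains its maximum and its minimum on $\mathcal K$.

By Proposition \ref{P:flow}, neither extremal solution has a negative second eigenvalue. By Proposition \ref{P:nd}, both have a positive one, and hence they coincide. Thus $w(0)$ is constant on $\mathcal K$. This contradicts Proposition \ref{P:flow} applied to $\phi$, and proves \eqref{key}.

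Lemma \ref{L:bdd} and \eqref{key} prove the theorem for bounded cylinders.

Finally, let $\Omega$ be unbounded, and let $\Omega^L$ be the cylinder obtained by replacing the infinite radius with $L$. Suppose that $\nu_2[\phi]>0$. Minimize $\|\nabla w\|_2$ among invariant $w\in H^1_0(\Omega^L)$ that satisfy $\|w_+\|_{p+1}=\|\phi\|_{p+1}$ and lie in a fixed small closed ball of $H^1_0(\Omega)$ about $\phi$. For large $L$ this set is nonempty, and a minimizer exists because $\Omega^L$ is bounded.

By \eqref{locmin} and approximation of $\phi$, the minimizers converge to $\phi$ as $L\to\infty$. They therefore lie in the interior of the ball, and solve $-\Delta w=\mu w_+^p$ with $\mu\to1$. After multiplication by constants tending to $1$, they are solutions in $\Omega^L$.

Two distinct solutions in $\Omega$ with positive second eigenvalue would thus produce two distinct solutions in $\Omega^L$. We have just excluded this. Now \eqref{key} completes the proof of Theorem \ref{T:main}.\qed

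\section{Stable profiles in thin annular domains}\label{S:ann}

Let $S=\R^{N-1}\times(0,1)$. By Theorem \ref{T:main}, there is a unique solution $W$ in $S$ that is radial in $x'\in\R^{N-1}$, and
\begin{equation}\label{kerW}
\ker L_W=\operatorname{span}\{\partial_1W,\dots,\partial_{N-1}W\}.
\end{equation}

\begin{lemma}[Instability in the slab]\label{L:unst}
Let $w>0$ be bounded, vanish on $\partial S$, and solve $-\Delta w=w^p$ in $S$. Then $\Q_w(\xi)<0$ for some $\xi\in C_c^\infty(S)$.
\end{lemma}

\begin{proof}
Let $\eta=\exp(-\delta\sqrt{1+|x'|^2})$. The equation gives
\[
\int|\nabla(w\eta)|^2=\int w^{p+1}\eta^2+\int w^2|\nabla\eta|^2.
\]
If $\Q_w(w\eta)\ge0$, then $\alpha\int w^{p+1}\eta^2\le\int w^2|\nabla\eta|^2$. By Poincar\'e's inequality,
\[
\pi^2\int w^2\eta^2\le\int|\nabla(w\eta)|^2\le\left(1+\alpha^{-1}\right)\delta^2\int w^2\eta^2,
\]
which is false for small $\delta$. So $\Q_w(w\eta)<0$, and we approximate $w\eta$ by test functions.
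\end{proof}

For $P\in\R^N$, let
\[
\vartheta_P(x)=\cos(2|x|-2R-1)\,\exp\left(-\delta\sqrt{1+|x-P|^2}\right).
\]
Fix $\delta>0$ small. For large $R$, the function $\vartheta_P$ is positive on $\overline{A_R}$ and satisfies $-\Delta\vartheta_P\ge3\vartheta_P$. The maximum principle then shows that, for $d$ vanishing on $\partial A_R$,
\begin{equation}\label{barrier}
|\Delta d|\le2|d|\ \text{ in }A_R\setminus B_L(P)\quad\Longrightarrow\quad|d(x)|\le C_L\|d\|_\infty e^{-\delta|x-P|}.
\end{equation}

\begin{lemma}[Concentration]\label{L:conc}
Let $R_l\to\infty$, and let $\phi_l$ be solutions in $A_{R_l}$ of Morse index one. Rotate $\phi_l$ so that it has a maximum point on the positive $x_N$-axis, and put $P_l=(0,\dots,0,R_l)$. Then $\phi_l(\cdot+P_l)\to W$ locally in $C^1$, and $\phi_l(x)\le Ce^{-\delta|x-P_l|}$.
\end{lemma}

\begin{proof}
The boundaries are uniformly smooth. The blow-up argument of \cite{GS2} therefore bounds $\phi_l$ uniformly, and hence also $\nabla\phi_l$. The supersolution $\vartheta_P$ shows that the first Dirichlet eigenvalue is at least $3$, so $\max\phi_l^\alpha\ge3$. Thus a subsequence of $\phi_l(\cdot+P_l)$ converges to a bounded positive solution $w$ in $S$.

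Suppose that $\phi_l(x_l)\ge c>0$ at points with $|x_l-P_l|\to\infty$. After rigid motions, we obtain a second bounded positive limit in $S$. Applying Lemma \ref{L:unst} to both limits gives, for large $l$, two functions with disjoint supports on which $\Q_{\phi_l}$ is negative. This contradicts the hypothesis on the index.

So $\phi_l$ is uniformly small outside $B_L(P_l)$ for large $L$, and \eqref{barrier} gives the exponential bound. In particular $w\in H^1_0(S)$. As $w$ attains its maximum at $x'=0$, Theorem \ref{T:main} and \eqref{mono} give $w=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ann}]
We first show that, for large $R$, the solutions of index one form a single orbit. Otherwise, there are $R_l\to\infty$ and solutions $\phi_l,\tilde\phi_l$ of index one that lie in different orbits. Normalize both as in Lemma \ref{L:conc}, so that $\|\phi_l-\tilde\phi_l\|_2\to0$.

Replace $\tilde\phi_l$ by the element of its orbit nearest to $\phi_l$ in $L^2$. The $L^2$ distance still tends to zero. Hence the maximum points of $\tilde\phi_l$ stay within bounded distance of $P_l$, and the conclusions of Lemma \ref{L:conc} still hold for $\tilde\phi_l$. Put
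\[
d_l=\frac{\phi_l-\tilde\phi_l}{\|\phi_l-\tilde\phi_l\|_\infty},\qquad z_{l,i}=R_l^{-1}(x_N\partial_i-x_i\partial_N)\phi_l\quad(1\le i\le N-1).
\]
Minimality of the distance gives $\int d_lz_{l,i}=0$. The functions $z_{l,i}$ are uniformly bounded, and $z_{l,i}(\cdot+P_l)\to\partial_iW$ locally.

Moreover, $-\Delta d_l=q_ld_l$ with $0\le q_l\le p\max\{\phi_l,\tilde\phi_l\}^\alpha$. By \eqref{barrier}, $|d_l|\le Ce^{-\delta|x-P_l|}$. So $d_l(\cdot+P_l)$ subconverges to a nonzero element of $\ker L_W$ that is orthogonal to every $\partial_iW$. This contradicts \eqref{kerW}.

The same argument applies to any $d_l\in\ker L_{\phi_l}$ with $\|d_l\|_\infty=1$ that is orthogonal to the $z_{l,i}$. These $N-1$ functions lie in $\ker L_{\phi_l}$ and are linearly independent for large $l$. Hence they span the kernel.

A least energy solution has index one. The unique orbit of solutions of index one therefore consists of least energy solutions, and (ii) is equivalent to (iii).

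That (iii) implies (i) is \cite[Theorem 1.3]{A}. Conversely, a stable positive profile is a local minimizer of $J$ over $\mathcal X$, by \cite[Theorem 5.1]{A}. It is then a local minimizer of $J$ over the Nehari manifold, by \cite[Proposition 4.5]{A}. Consequently $\Q_\phi\ge0$ on a subspace of codimension one. Since $\Q_\phi(\phi)<0$, this gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:rate}]
By Theorem \ref{T:ann}, $\phi$ has least energy. For least energy profiles in $A_R$ with $R$ large, both the estimate and its optimality are proved in \cite{AIM} under (S), and (S) follows from \eqref{kerW}.
\end{proof}

\end{document}
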